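# Bogoliubov theory for trapped bosons by completing two squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Brennecke, Schlein and Schraven on the ground state energy and excitation spectrum of trapped bosons in the Gross–Pitaevskii regime. Up to small errors, the Hamiltonian is a constant plus two squares. This identity gives both the lower and the upper bounds. The only many-body theorem we quote is condensation without a rate.

## 1. The theorem

On $L^2_s(\mathbb R^{3N})$ let
$$H_N=\sum_{j}\big(-\Delta_j+V_{\rm ext}(x_j)\big)+\sum_{i<j}V_N(x_i-x_j),\qquad V_N=N^2V(N\,\cdot).$$
We assume:

**(A)** $0\le V\in L^2(\mathbb R^3)$ is radial and compactly supported, $0\le V_{\rm ext}(x)\le Ce^{C|x|}$, and $V_{\rm ext}(x)\to\infty$ as $|x|\to\infty$.

Let $0\le f\le1$ solve $-2\Delta f+Vf=0$ with $f\to1$ at infinity. Put $g=\int Vf=8\pi\mathfrak a_0$. Let $\varphi>0$ be the normalized minimizer of $\int(|\nabla u|^2+V_{\rm ext}|u|^2+\frac g2|u|^4)$, and let $e_{\rm GP}$ be the minimum. Set
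$$\mu=e_{\rm GP}+\tfrac g2\|\varphi\|_4^4,\qquad h=-\Delta+V_{\rm ext}+g\varphi^2-\mu,\qquad Q=1-|\varphi\rangle\langle\varphi|.$$
Then $h\varphi=0$. On $\mathfrak h=\{\varphi\}^\perp$ define
$$E(K)=\big(h^{1/2}(h+2K)h^{1/2}\big)^{1/2},\qquad K_0=gQ\varphi^2Q,\qquad K_\delta=gQ\varphi\mathbb 1_\delta\varphi Q,$$
where $\mathbb 1_\delta$ is convolution with $(2\pi\delta^2)^{-3/2}e^{-x^2/2\delta^2}$. Put $E=E(K_0)$.

Eigenvalues are written $\lambda_0\le\lambda_1\le\cdots$, with multiplicity. Thus the $\lambda_n(d\Gamma(E))$ are the finite sums $\sum n_ie_i$ of eigenvalues $e_i$ of $E$.

**Theorem.** *Assume (A). The limit*
$$E_{\rm Bog}=\frac12\lim_{\delta\to0}\Big\{\operatorname{tr}_{\mathfrak h}\big[E(K_\delta)-h-K_\delta\big]+\frac{g^2}2\operatorname{tr}\big[\varphi^2\mathbb 1_\delta(-\Delta)^{-1}\mathbb 1_\delta\varphi^2\big]\Big\}$$
*exists and is finite. There is $\rho>0$ such that, as $N\to\infty$,*
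$$\lambda_0(H_N)=Ne_{\rm GP}-4\pi\mathfrak a_0\|\varphi\|_4^4+E_{\rm Bog}+O(N^{-\rho}),\tag{1}$$
$$\lambda_n(H_N)-\lambda_0(H_N)=\lambda_n(d\Gamma(E))+O(N^{-\rho}).\tag{2}$$
*Here (2) holds uniformly over all $n$ for which $\lambda_n(H_N)-\lambda_0(H_N)\le N^\rho$ or $\lambda_n(d\Gamma(E))\le N^\rho$.*

This contains [BSS, Theorem 1.1]. The hypotheses there imply (A), and (2) covers all thresholds $\zeta\le CN^{\rho/5}$ with an error independent of $\zeta$. The product printed there as $\mathbb 1_\delta\varphi^2$ in the first trace is read as the self-adjoint operator $\varphi\mathbb 1_\delta\varphi$, as in the proof in [BSS, §3.3].

### Previous work

On the torus the result is due to Boccato, Brennecke, Cenatiempo and Schlein [BBCS]. It was simplified by Hainzl, Schlein and Triay [HST] and by Brooks [B], and extended to more general interactions in [RT]. Brooks's proof is the simplest known to me. It works in Fourier space, with variables that satisfy approximate commutation relations.

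For traps, the spectrum was conjectured by Grech and Seiringer [GS]. I know of two proofs. One is [BSS], which relies on the optimal condensation estimate of [BSS1]. The other, by Nam and Triay [NT], allows $V\in L^1$ and gives an explicit exponent, but does not identify the constant in (1). Both conjugate $H_N$ by a quadratic unitary, a cubic unitary and a second quadratic unitary.

### What is new

The contribution is the proof.

1. One identity, Proposition 4, replaces the quadratic and cubic renormalizations. It uses exact commutation relations, the untruncated scattering solution, and one cutoff parameter.
2. The trial states are $(1-T)\Phi$, where $\Phi$ is a Bogoliubov eigenvector and $T$ is cubic. No cubic operator is exponentiated.
3. A two-line identity derived from a Riccati equation replaces the resolvent expansions for $E_{\rm Bog}$. This also removes the assumptions of [BSS] on $\nabla V_{\rm ext}$ and on Hilbert–Schmidt norms.
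4. Optimal condensation is proved along the way, in (24). No higher moment bounds on eigenfunctions of $H_N$ are needed.

Several ideas are borrowed. Completing a square in the interaction comes from Fournais and Solovej [FS]; see [NNRT] for traps. Absorbing the cubic term into a kinetic square comes from [B]. The pair creation performed by $T$ goes back to Yau and Yin [YY]. The excitation representation and the localization in particle number are those of [LNSS]. Riccati equations for pair kernels are studied in [GMS].

## 2. Preliminaries

Besides textbook facts on Schrödinger operators and Fock space, we quote two results, both valid under (A).

**(F1)** [LSY, Theorem 2.1 and Appendix A]. The minimizer $\varphi$ exists, is unique up to a phase, and decays faster than any exponential. Hence $V_{\rm ext}\varphi\in L^2$, and $h\varphi=0$ gives $\varphi\in H^2$.

**(F2)** [LS], in the form [NRS, Theorem 1.1]. We have $\lambda_0(H_N)/N\to e_{\rm GP}$. If $\|\Psi_N\|=1$ and $\langle\Psi_N,H_N\Psi_N\rangle/N\to e_{\rm GP}$, then $\langle\Psi_N,\sum_jQ_j\Psi_N\rangle/N\to0$.

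Constants $c,C>0$ depend only on $V$ and $V_{\rm ext}$. We identify kernels with operators, and $\|\cdot\|_2$ is the $L^2$ or Hilbert–Schmidt norm. In expressions in two variables, $V_N$ and the functions $\nu,w$ below are evaluated at $x-y$. Put $\mathcal L=h_x+h_y$, so that $\mathcal Lt=ht+th$.

On $\mathfrak h$ we have $h\ge c$ and $\|u\|_{H^1}\le C\|h^{1/2}u\|$, and $h^{-1}$ is compact. The pointwise bound $|e^{-sh}u|\le e^{\mu s}e^{s\Delta}|u|$ and the gap give, for $0\le p\le1$,
$$\|h^pe^{-sh}Q\|\le Cs^{-p}e^{-cs},\qquad \|h^pe^{-sh}Q\|_{L^1\to L^2}\le Cs^{-p-3/4}e^{-cs}.\tag{3}$$
By duality and integration in $s$, $\|u\|_\infty\le C\|h^{7/8}u\|$ on $\mathfrak h$.

For a kernel with scalar or Hilbert space values, put
$$[F]=\operatorname*{ess\,sup}_{r\in\mathbb R^3}\Big(\int\|F(x+r,x)\|^2dx\Big)^{1/2}.$$
Then
$$\Big|\iint\nu\,\langle F,G\rangle\Big|\le\|\nu\|_1[F][G],\qquad [F]\le C\|h_yF\|_2\le C\|\mathcal LF\|_2.\tag{4}$$
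The second bound is for $F=Q^{\otimes2}F$. It follows from the $L^\infty$ bound in the variable $y$.

For real symmetric operators on $\mathfrak h$, put $\|t\|_*=\|h^{7/8}t\|+\|h^{1/6}t\|_2$ and $t_x=t(x,\cdot)$. The factorization $h=h^{1/8}h^{7/8}$ and the $L^\infty$ bound give
$$\|t\,h\,t'\|_2\le C\|t\|_*\|t'\|_*,\qquad \sup_x\|t_x\|_2\le C\|t\|_*.\tag{5}$$

## 3. The one-body problem

A *bump of width* $\delta\le1$ is a radial function $0\le\nu\in L^1\cap L^2$ with $\int\nu=g$ and $\int|x|^2\nu\le g\delta^2$. Its potential is $w=\nu*(8\pi|x|)^{-1}$, so $-2\Delta w=\nu$. In this section $\nu,\nu'$ are bumps of width $\delta$, and primes mark objects built from $\nu'$.

Let $|w|_\sharp$ be the norm of $|w|+|x||\nabla w|$ in $L^2+L^\infty$. Put $m(r)=\int_{|y|>r}\nu$. By Newton's theorem, $\omega=w-g/(8\pi|x|)$ satisfies $|\omega|+|x||\nabla\omega|\le m(|x|)/|x|$. Since $\int_0^\infty m^2\le g\int|y|\nu\le g^2\delta$, we get
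$$|w|_\sharp\le C,\qquad |w-w'|_\sharp\le C\delta^{1/2},\qquad 0\le w\le C/|x|.\tag{6}$$

**Lemma 1.** *Let $u$ be real with $\|u\|_{H^2}+\|hu\|\le1$. Put $z=\varphi\otimes u+u\otimes\varphi$ and $t=\mathcal L^{-1}Q^{\otimes2}(\nu z)$. Then*
$$\|t\|_*+[z]+[t-wz]\le C,\qquad \|t-t'\|_2+[t-t'-(w-w')z]\le C\delta^{1/2}.$$

*Proof.* The operator $G$ with kernel $\nu z$ satisfies $\|G\|\le C$ and $\|G(\cdot,y)\|_1\le C(|u(y)|+\varphi(y))$. By (3),
$$\|h^pe^{-sh}QG\|\le Cs^{-p}e^{-cs},\qquad\|h^pe^{-sh}QG\|_2\le Cs^{-p-3/4}e^{-cs}.\tag{7}$$
Since $t=\int_0^\infty e^{-sh}QGQe^{-sh}ds$, this bounds $\|t\|_*$.

Next,
$$\mathcal L(wz)=\nu z+q,\qquad q=w\,\mathcal Lz-2\nabla w\cdot(\nabla_x-\nabla_y)z.$$
The function $((\nabla_x-\nabla_y)z)(x+r,x)$ vanishes at $r=0$. Its $r$-derivative is bounded in $L^2(dx)$, because $H^2\subset L^\infty\cap W^{1,4}$. Hence each of the kernels
$$z,\qquad\mathcal Lz,\qquad|x-y|^{-1}(\nabla_x-\nabla_y)z$$
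is bounded in both $[\,\cdot\,]$ and $\|\cdot\|_2$. It follows that $\|wz\|_2+\|q\|_2\le C|w|_\sharp$.

As $\mathcal L$ is essentially self-adjoint on $C_c^\infty$, the function $wz$ lies in its domain. Therefore
$$t-wz=-\mathcal L^{-1}Q^{\otimes2}q-(1-Q^{\otimes2})wz.$$
The last term has the form $\varphi\otimes v_1+v_2\otimes\varphi$ with $\|v_i\|\le\|wz\|_2$. So (4) gives $[t-wz]+\|t\|_2\le C|w|_\sharp$. This calculation is linear in $\nu$, so it also applies to $\nu-\nu'$. Now use (6). ∎

Put $z_0=\varphi\otimes\varphi$, $K=Q^{\otimes2}(\nu z_0)$ and $k=\mathcal L^{-1}K$. Lemma 1 applies to $k$.

**Lemma 2.** *For small $\delta$, put $D=E(K)$, $S=h^{-1/2}Dh^{-1/2}$ and $\kappa=(S-1)/2$. Then:*

(a) $\frac12\le S\le C$, *and* $\lambda_j(D)=(1+O(\delta^{1/4}))\lambda_j(E)$ *uniformly in $j$.*

(b) $\|\kappa\|_*+[\kappa-wz_0]\le C$ *and* $\|\kappa-\kappa'\|_2\le C\delta^{1/4}$.

(c) *The following Riccati equation holds between Hilbert–Schmidt operators:*
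$$h\kappa+\kappa h+2\kappa h\kappa=K.\tag{8}$$

*Proof.* By (7), $\|K\|+\|h^{-1}K\|_2\le C$. In an eigenbasis of $h$, use $\frac1{h_ih_j}=(\frac1{h_i}+\frac1{h_j})\frac1{h_i+h_j}$. With Lemma 1 this gives
$$\|h^{-1/2}(K-K')h^{-1/2}\|_2^2=2\langle h^{-1}(K-K'),k-k'\rangle\le C\delta^{1/2}.\tag{9}$$
Let $\nu'$ concentrate at the origin. Then $K'\to K_0$ strongly, so $\pm(K-K_0)\le C\delta^{1/4}h$. Thus
$$\pm(D^2-E^2)\le C\delta^{1/4}h^2,\qquad h^2\le E^2\le Ch^2$$
as forms on the domain of $h$. Min–max and operator monotonicity of the square root prove (a). They also show that $hD^{-1}$, $R=h^{1/2}D^{-1/2}$ and $R^{-1}$ are uniformly bounded.

Let $D\psi=e\psi$ and $D'\psi'=e'\psi'$. Taking a matrix element of $D^2-D'^2$ gives
$$(e+e')\langle h^{1/2}\psi',(\kappa-\kappa')h^{1/2}\psi\rangle=\langle h^{1/2}\psi',(K-K')h^{1/2}\psi\rangle.\tag{10}$$
Equivalently,
$$\langle R'\psi',(\kappa-\kappa')R\psi\rangle=\frac{\sqrt{ee'}}{e+e'}\big\langle hD'^{-1}\psi',\,h^{-1/2}(K-K')h^{-1/2}\,hD^{-1}\psi\big\rangle.$$
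Sum the squares over both eigenbases. By (9), $\|\kappa-\kappa'\|_2\le C\delta^{1/4}$.

Identity (10) also holds with $K'=0$, $D'=h$, $\kappa'=0$. It then says
$$\kappa=\int_0^\infty e^{-sh}K\,Re^{-sD}R^{-1}\,ds.$$
So (7) gives $\|\kappa\|_*\le C$, and (5) gives $\|\kappa h\kappa\|_2\le C$.

The definition of $D$ says that $\|h^{1/2}Sv\|^2=\langle v,(h+2K)v\rangle$ for $v$ in the domain of $h^{1/2}$. Inserting $S=1+2\kappa$ gives (8). Finally, $\mathcal L(\kappa-k)=-2\kappa h\kappa$, so $[\kappa-k]\le C$ by (4). Lemma 1 then bounds $[\kappa-wz_0]$. ∎

**Lemma 3.** *The limit $E_{\rm Bog}$ exists, and*
$$\mathfrak e(\nu):=\tfrac12\|\varphi\|_4^4\int\nu w-\operatorname{tr}(\kappa h\kappa)=E_{\rm Bog}+O(\delta^{1/16}).$$

*Proof.* We have
$$0\le\|\varphi\|_4^4-\int\varphi^2(x+r)\varphi^2(x)\,dx=\tfrac12\|\varphi^2(\cdot+r)-\varphi^2\|_2^2\le C|r|^2.$$
With (6), this gives
$$\iint\nu z_0^2=g\|\varphi\|_4^4+O(\delta^2),\qquad\iint\nu w'z_0^2=\|\varphi\|_4^4\int\nu w'+O(\delta).\tag{11}$$
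Define the symmetric bilinear form $\Sigma(\nu,\nu')=\|\varphi\|_4^4\int\nu w'-\langle K,\mathcal L^{-1}K'\rangle$. By (8),
$$2\operatorname{tr}(\kappa h\kappa)-\langle K,k\rangle=\langle\kappa+k,\mathcal L(\kappa-k)\rangle=-2\langle\kappa+k,\kappa h\kappa\rangle,$$
so that
$$\mathfrak e(\nu)=\tfrac12\Sigma(\nu,\nu)+\langle\kappa+k,\kappa h\kappa\rangle.$$

By (11), $\Sigma(\nu,\nu')=\iint\nu z_0(w'z_0-k')+O(\delta)$. Lemma 1 and (4) give $\Sigma(\nu,\nu)-\Sigma(\nu,\nu')=O(\delta^{1/2})$. By symmetry, $\Sigma(\nu,\nu)-\Sigma(\nu',\nu')=O(\delta^{1/2})$. Also, by Hölder's inequality,
$$\|\kappa h\kappa-\kappa'h\kappa'\|_2\le C\|h^{1/8}(\kappa-\kappa')\|_2\le C\|\kappa-\kappa'\|_2^{1/4}\|h^{1/6}(\kappa-\kappa')\|_2^{3/4}\le C\delta^{1/16}.$$
Hence $|\mathfrak e(\nu)-\mathfrak e(\nu')|\le C\delta^{1/16}$. So $\mathfrak e$ converges at this rate as the width tends to zero.

It remains to identify the limit. For the Gaussian bump, $K=K_\delta\ge0$ is trace class, and $D-h\ge0$. By (8), the diagonal entries of $D-h$ in an eigenbasis of $h$ are $K_{jj}-2(\kappa h\kappa)_{jj}$. Thus $D-h$ is trace class, and $\operatorname{tr}(D-h-K)=-2\operatorname{tr}(\kappa h\kappa)$. The second term in the braces defining $E_{\rm Bog}$ equals $\|\varphi\|_4^4\int\nu w$. So the braces equal $2\mathfrak e(\nu)$. ∎

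## 4. The two squares

From now on $N$ is large and $\nu=N^3(Vf)(N\,\cdot)$. This is a bump of width $C/N$, and
$$w=N(1-f(N\,\cdot)),\qquad0\le w\le N,\qquad V_N(N-w)=\nu.$$
Put $\mathcal E_N=Ne_{\rm GP}-\frac g2\|\varphi\|_4^4+\mathfrak e(\nu)$.

### 4.1 Fock space

Let $\mathcal F$ be the bosonic Fock space over $\mathfrak h$, with number operator $\mathcal N$. Write $a(u)=a(Qu)$ and $\langle X\rangle=\langle\Psi,X\Psi\rangle$, and put
$$\mathcal M=\mathcal N+1,\qquad N_0=(N-\mathcal N)_+,\qquad\mathcal R=N^{-1/2}\mathcal M^{3/2}+N^{-1}\mathcal M^2.$$
We work on the space $\mathcal D$ of vectors with $\langle(d\Gamma(h)+1)\mathcal M^j\rangle<\infty$ for all $j$. All forms below are finite on $\mathcal D$, since $V_N\le C(-\Delta)$ by Sobolev's inequality.

Let $\mathbf a\Psi\in\mathfrak h\otimes\mathcal F$ be the function $x\mapsto a_x\Psi$. For a real Hilbert–Schmidt operator $X$ on $\mathfrak h$, let $X\mathbf a^*\Psi$ be the function $x\mapsto a^*(X(x,\cdot))\Psi$. One-body operators act on the variable $x$. The commutation relations give
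$$\begin{aligned}\langle X\mathbf a^*\Psi,X'\mathbf a^*\Psi'\rangle&=\big\langle\Psi,\big(\operatorname{tr}(X'^*X)+d\Gamma(X'^*X)\big)\Psi'\big\rangle,\\ \langle X\mathbf a^*\Psi,\mathbf a\Psi'\rangle&=\iint X(x,y)\langle\Psi,a_xa_y\Psi'\rangle.\end{aligned}\tag{12}$$
In particular $\|X\mathbf a^*\Psi\|\le\|X\|_2\|\mathcal M^{1/2}\Psi\|$. Recall also that a normally ordered monomial of degree $p$ with kernel $F$ is bounded, as a form, by $C\|F\|_2\mathcal M^{p/2}$.

Following [LNSS], identify $L^2_s(\mathbb R^{3N})$ with $\mathcal F^{\le N}=1(\mathcal N\le N)\mathcal F$ by omitting the particles in the mode $\varphi$. Annihilating a particle at $x$ becomes $\varphi(x)\sqrt{N_0}+a_x$. Annihilating a pair at $x,y$ becomes $A+a_xa_y$, where
$$A=z_0(x,y)\sqrt{N_0(N_0-1)}+\big(\varphi(x)a_y+\varphi(y)a_x\big)\sqrt{N_0}.$$
So the form of $H_N$ is the restriction to $\mathcal F^{\le N}$ of
$$\begin{aligned}\mathcal H[\Psi]={}&\big\langle N\mu+d\Gamma(h)+C_0\,\mathcal N1(\mathcal N>N)\big\rangle-g\int\varphi(x)^2\big\|(\varphi(x)\sqrt{N_0}+a_x)\Psi\big\|^2\\&+\frac12\iint V_N\|(A+a_xa_y)\Psi\|^2.\end{aligned}\tag{13}$$
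Take $C_0=1+g\|\varphi\|_\infty^2$. The form $\mathcal H$ does not couple $\mathcal F^{\le N}$ to its orthogonal complement, and on that complement it is at least $N\mu+N$. Trial states therefore need no truncation.

### 4.2 The quadratic Hamiltonian

Define $\mathbf d=\mathbf a+\kappa\mathbf a+\kappa\mathbf a^*$. Expanding the square with (12) and (8) gives
$$\|h^{1/2}\mathbf d\Psi\|^2=\big\langle d\Gamma(h+K)+\operatorname{tr}(\kappa h\kappa)\big\rangle+\operatorname{Re}\iint\nu z_0\langle a_xa_y\rangle.\tag{14}$$

The operator $\theta=\frac12\log S$ is real and symmetric, with $\|\theta\|_2\le C$. The standard Bogoliubov unitary $U=\exp\big(\frac12\iint\theta(x,y)(a_xa_y-a_x^*a_y^*)\big)$ satisfies
$$U\mathbf aU^*=\cosh\theta\,\mathbf a+\sinh\theta\,\mathbf a^*=S^{-1/2}\mathbf d,\qquad\|\mathcal M^jU^{\pm1}\Psi\|\le C_j\|\mathcal M^j\Psi\|.\tag{15}$$
Hence (14) is the form of
$$\mathbb B=U\,d\Gamma(\widehat D)\,U^*,\qquad\widehat D=S^{1/2}hS^{1/2}.$$
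By polar decomposition of $h^{1/2}S^{1/2}$, the operator $\widehat D$ is unitarily equivalent to $h^{1/2}Sh^{1/2}=D$. Lemma 2(a) gives, uniformly in $n$,
$$\sigma_n:=\lambda_n(\mathbb B)=(1+O(N^{-1/4}))\,\lambda_n(d\Gamma(E)).\tag{16}$$

### 4.3 The cutoff

Let $\Lambda\ge3$. The symbol $\Lambda^C$ denotes a power of $\Lambda$ whose exponent is independent of $N$ and $\Lambda$.

Choose a smooth $0\le\chi\le1$ that equals $1$ for $|x|\le\log\Lambda$, is supported in $|x|<1+\log\Lambda$, and has uniformly bounded derivatives. Consider the real orthonormal Dirichlet eigenfunctions of $-\Delta$ on the cube $[-1-\log\Lambda,1+\log\Lambda]^3$ with eigenvalue at most $\Lambda^2$. Let $u_1,\dots,u_m$ be their products with $\chi$. By (A),
$$m+\|u_\alpha\|_{H^2}+\|hu_\alpha\|\le\Lambda^C.$$

The operator $\Pi=\sum_\alpha|u_\alpha\rangle\langle u_\alpha|$ satisfies $0\le\Pi\le1$. By (F1), for $v\in\mathfrak h$,
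$$\|\varphi(1-\Pi)v\|\le\|\varphi(1-\chi^2)v\|+C\Lambda^{-1}\|\nabla(\chi v)\|\le C\Lambda^{-1}\|h^{1/2}v\|.$$
Use this on the spectral subspace $h\le\Lambda^2$, and the trivial bound on its complement. We obtain
$$\|\varphi(1-\Pi)v\|\le C\Lambda^{-1/4}\|h^{1/8}v\|.\tag{17}$$

Put $b_0=1$ and $t_0=\kappa$. For $1\le\alpha\le m$ put
$$b_\alpha=N^{-1/2}a(u_\alpha),\qquad z_\alpha=\varphi\otimes u_\alpha+u_\alpha\otimes\varphi,\qquad t_\alpha=\mathcal L^{-1}Q^{\otimes2}(\nu z_\alpha).$$
Lemmas 1 and 2 give, for all $\alpha\ge0$,
$$\|t_\alpha\|_*+[z_\alpha]+[t_\alpha-wz_\alpha]\le\Lambda^C.\tag{18}$$
Consequently, for $\alpha\ge1$ and $\beta\ge0$,
$$\operatorname{tr}(t_\beta ht_\alpha)=\frac12\iint\nu z_\alpha t_\beta=\frac12\iint\nu w\,z_\alpha z_\beta+O(\Lambda^C).\tag{19}$$
Finally, define
$$Z=\sum_{\alpha\ge0}z_\alpha(x,y)\,b_\alpha,\qquad Y=A-NZ,\qquad\boldsymbol\tau=\sum_{\alpha\ge1}t_\alpha\mathbf a^*b_\alpha.$$

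### 4.4 The identity

The two squares are
$$\mathcal S[\Psi]=\|h^{1/2}(\mathbf d+\boldsymbol\tau)\Psi\|^2,\qquad\mathcal W[\Psi]=\frac12\iint V_N\|(a_xa_y+wZ+Y)\Psi\|^2.$$

**Proposition 4.** *For $\Psi\in\mathcal D$,*
$$\Big|\mathcal H[\Psi]-\mathcal E_N\|\Psi\|^2-\mathcal S[\Psi]-\mathcal W[\Psi]\Big|+\iint V_N\|Y\Psi\|^2\le C\Lambda^{-1/2}\big(\mathcal S[\Psi]+\|\Psi\|^2\big)+\Lambda^C\langle\mathcal R\rangle.$$

*Proof.* **Step 1: the interaction.** Write $A+a_xa_y=(a_xa_y+wZ+Y)+(N-w)Z$ and use $V_N(N-w)=\nu$. This gives the exact identity
$$\begin{aligned}\frac12\iint V_N\|(A+a_xa_y)\Psi\|^2={}&\mathcal W[\Psi]+\operatorname{Re}\iint\nu\langle Z\Psi,a_xa_y\Psi\rangle+\frac12\iint\nu w\|Z\Psi\|^2\\&+\frac1{2N}\iint\nu\big(\|A\Psi\|^2-\|Y\Psi\|^2\big).\end{aligned}\tag{20}$$

**Step 2: the condensate terms.** Put $v=\nu*\varphi^2$. The $A$ term on the second line of (20) is the expectation of
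$$\frac{N_0(N_0-1)}{2N}\iint\nu z_0^2+2\operatorname{Re}\Big(\frac{N_0-1}N\sqrt{N_0}\,a(v\varphi)\Big)+\frac{N_0}N\,d\Gamma(QvQ+K).$$
The term with $-g$ in (13) is the expectation of
$$-gN_0\|\varphi\|_4^4-2\operatorname{Re}\big(\sqrt{N_0}\,a(g\varphi^3)\big)-d\Gamma(K_0).$$
Since $\varphi^2\in H^2\subset C^{0,1/2}$, we have $\|v-g\varphi^2\|_2\le C/N$ and $\|v-g\varphi^2\|_\infty\le CN^{-1/2}$. Also $0\le N-N_0\le\mathcal N$. So, up to $O(\mathcal R)$, the linear terms cancel and the quadratic terms add to $d\Gamma(K)$. By (11), the remaining terms together with $N\mu$ give
$$Ne_{\rm GP}+\frac g2\|\varphi\|_4^4\,\frac{(N-N_0)^2-N_0}N+O(N^{-1})=Ne_{\rm GP}-\frac g2\|\varphi\|_4^4+O(\mathcal R).$$
The term with $C_0$ in (13) is also $O(\mathcal R)$.

**Step 3: the kinetic square.** Expand
$$\begin{aligned}\mathcal S[\Psi]={}&\|h^{1/2}\mathbf d\Psi\|^2+2\operatorname{Re}\langle h\boldsymbol\tau\Psi,\mathbf a\Psi\rangle+2\operatorname{Re}\langle h\boldsymbol\tau\Psi,\kappa\mathbf a\Psi\rangle\\&+2\operatorname{Re}\langle h\boldsymbol\tau\Psi,\kappa\mathbf a^*\Psi\rangle+\langle h\boldsymbol\tau\Psi,\boldsymbol\tau\Psi\rangle.\end{aligned}$$
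The first term is (14). By (12) and the definition of $t_\alpha$, the second is exactly
$$\sum_{\alpha\ge1}\operatorname{Re}\iint\nu z_\alpha\langle b_\alpha\Psi,a_xa_y\Psi\rangle.$$
The third is $2\sum_{\alpha\ge1}\operatorname{Re}\iint(\kappa ht_\alpha)(x,y)\langle b_\alpha^*a_xa_y\rangle$. This is $O(\Lambda^C\langle\mathcal R\rangle)$ by (5) and (18).

By (12), the last two terms are made up of the expressions
$$\big\langle b_\alpha^*\big(\operatorname{tr}(t_\beta ht_\alpha)+d\Gamma(t_\beta ht_\alpha)\big)b_\beta\big\rangle,\qquad\alpha\ge1,\ \beta\ge0,$$
together with the complex conjugates of those with $\beta=0$. The $d\Gamma$ parts are again $O(\Lambda^C\langle\mathcal R\rangle)$. By (19), the trace parts sum to
$$\frac12\iint\nu w\big(\|Z\Psi\|^2-z_0^2\|\Psi\|^2\big)+O(\Lambda^C\langle\mathcal R\rangle).$$
Using (11), we conclude that
$$\mathcal S[\Psi]=\langle d\Gamma(h+K)-\mathfrak e(\nu)\rangle+\operatorname{Re}\iint\nu\langle Z\Psi,a_xa_y\Psi\rangle+\frac12\iint\nu w\|Z\Psi\|^2+O(\Lambda^C\langle\mathcal R\rangle).$$

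Steps 1–3 together give
$$\mathcal H[\Psi]=\mathcal E_N\|\Psi\|^2+\mathcal S[\Psi]+\mathcal W[\Psi]-\frac1{2N}\iint\nu\|Y\Psi\|^2+O(\Lambda^C\langle\mathcal R\rangle).$$
Since $\nu/N\le V_N$, it remains to bound $\iint V_N\|Y\Psi\|^2$.

**Step 4: the remainder.** With $r_x=((1-\Pi)\mathbf a)_x$,
$$\begin{aligned}Y={}&z_0\big(\sqrt{N_0(N_0-1)}-N\big)+\big(\varphi(x)a_y+\varphi(y)a_x\big)\big(\sqrt{N_0}-\sqrt N\big)\\&+\sqrt N\big(\varphi(x)r_y+\varphi(y)r_x\big).\end{aligned}$$
The two differences are bounded in modulus by $\mathcal M$ and $\mathcal M^{1/2}$, respectively. Moreover $NV_N*\varphi^2\le C\varphi^2+CN^{-1/2}$. By (17),
$$\iint V_N\|Y\Psi\|^2\le C\langle\mathcal R\rangle+C\Lambda^{-1/2}\|h^{1/8}\mathbf a\Psi\|^2.$$
By (18), $\|h^{1/8}\boldsymbol\tau\Psi\|^2\le\Lambda^C\langle\mathcal R\rangle$. Writing $\mathbf a=(\mathbf d+\boldsymbol\tau)-\boldsymbol\tau-\kappa\mathbf a-\kappa\mathbf a^*$, we get
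$$\|h^{1/8}\mathbf a\Psi\|^2\le C\mathcal S[\Psi]+C\langle\mathcal M\rangle+\Lambda^C\langle\mathcal R\rangle.$$

To bound $\langle\mathcal M\rangle$, put $\mathbb B_\Lambda=U\,d\Gamma(\min(\widehat D,\Lambda))\,U^*$. Its form is $\|h_\Lambda^{1/2}\mathbf d\Psi\|^2$, where $h_\Lambda=S^{-1/2}\min(\widehat D,\Lambda)S^{-1/2}$ satisfies $h_\Lambda\le h$ and $h_\Lambda\le2\Lambda$. Cauchy–Schwarz and (15) give
$$\langle\mathbb B_\Lambda\rangle\le(1+\Lambda^{-1})\mathcal S[\Psi]+\Lambda^C\langle\mathcal R\rangle,\qquad\mathcal M\le C(\mathbb B_\Lambda+1).\tag{21}$$
Combining the last three displays finishes the proof. ∎

## 5. The lower bound

Let $1\le M\le N$, and let $\Lambda$ exceed a suitable constant. On $\mathcal F^{\le M}$ we have $\mathcal R\le C(M/N)^{1/2}\mathcal M$. Drop $\mathcal W\ge0$ in Proposition 4 and use (21). This gives
$$\mathcal H\ge\mathcal E_N+(1-\varepsilon)\mathbb B_\Lambda-\varepsilon\quad\text{on }\mathcal F^{\le M},\qquad\varepsilon=C\Lambda^{-1/2}+\Lambda^C(M/N)^{1/2}.\tag{22}$$

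**Localization.** Fix real Lipschitz functions with $\chi_1^2+\chi_2^2=1$, $\chi_1=0$ on $[1,\infty)$, and $\chi_2=0$ on $[0,\frac12]$. For $\Psi\in\mathcal F^{\le N}$ put $\Psi_i=\chi_i(\mathcal N/M)\Psi$. We claim that
$$\mathcal H[\Psi_1]+\mathcal H[\Psi_2]\le\mathcal H[\Psi]+CM^{-2}\big(\mathcal H[\Psi]+N\|\Psi\|^2\big).\tag{23}$$
Let $\Psi^{(j)}$ be the component of $\Psi$ with $\mathcal N=j$. The left side minus $\mathcal H[\Psi]$ equals
$$-\frac12\sum_{i}\sum_{|j-l|\le2}\big(\chi_i(j/M)-\chi_i(l/M)\big)^2\,\mathcal H(\Psi^{(j)},\Psi^{(l)}).$$
Since $H_N\ge0$, this is at most $CM^{-2}\sum_j\mathcal H[\Psi^{(j)}]$. On $\mathcal F^{\le N}$ we have $\iint V_N\|A\Psi\|^2\le CN\|\Psi\|^2$. So $\mathcal H+N$ is bounded above and below by constant multiples of the form
$$\langle d\Gamma(h)+N\rangle+\iint V_N\|a_xa_y\Psi\|^2.$$
This form is diagonal in $\mathcal N$, and (23) follows.

**Optimal condensation.** Fix $\Lambda$ large, and then $\eta>0$ small, so that $\varepsilon\le\frac12$ when $M=\eta N$. By (21) and (22), $\mathcal H\ge\mathcal E_N+c\mathcal N-C$ on $\mathcal F^{\le M}$.

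On the subspace $M/2\le\mathcal N\le N$ we have $\mathcal H\ge\mathcal E_N+cN$ for some $c>0$ and all large $N$. Otherwise, since $\mathcal E_N/N\to e_{\rm GP}$, there would be a sequence of approximate ground states violating (F2).

Insert both bounds in (23) and divide by $1+CM^{-2}$. We obtain
$$H_N\ge\mathcal E_N+c\,\mathcal N-C.\tag{24}$$

**The eigenvalues.** From now on take
$$M=N^{2/3},\qquad\Lambda=N^{4\rho}.$$
Choose $0<\rho\le\frac1{16}$ so small that $\Lambda^CN^{-1/6}\le\Lambda^{-1/2}$ for each of the finitely many exponents $C$ in this paper. Then $\varepsilon\le CN^{-2\rho}$.

Require $\Psi_1$ to be orthogonal to the first $n$ eigenvectors of $\mathbb B$. These are $n$ linear conditions on $\Psi$. In the occupation number basis one sees that $\mathbb B_\Lambda\ge\min(\mathbb B,\Lambda)$. So (22) and (24) give
$$\mathcal H[\Psi_1]\ge\big(\mathcal E_N+(1-\varepsilon)\min(\sigma_n,\Lambda)-\varepsilon\big)\|\Psi_1\|^2,\qquad\mathcal H[\Psi_2]\ge(\mathcal E_N+\Lambda)\|\Psi_2\|^2.$$
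Applying (23) costs $O(N/M^2)=O(N^{-1/3})$. By min–max, for every $n$,
$$\lambda_n(H_N)\ge\mathcal E_N+(1-CN^{-2\rho})\min(\sigma_n,\Lambda)-CN^{-2\rho}.\tag{25}$$

## 6. The upper bound

Let $\Phi$ be a unit vector in $\mathcal F_\Lambda=1(\mathbb B\le\Lambda)\mathcal F$. Then $U^*\Phi$ has at most $C\Lambda$ particles, and
$$h\mathbf d\Phi=(S^{-1/2}\widehat D\otimes U)\,\mathbf aU^*\Phi\in\mathfrak h\otimes\mathcal F_\Lambda.$$
By (15), for each fixed $j$,
$$\|\mathcal M^j\Phi\|+\|\mathcal M^jh\mathbf d\Phi\|\le\Lambda^C.\tag{26}$$
Our trial state is
$$\Psi=(1-T)\Phi,\qquad T=\sum_{\alpha\ge1}P_\alpha b_\alpha,\qquad P_\alpha=\frac12\iint t_\alpha(x,y)\,a_x^*a_y^*.$$
Both $\Phi$ and $\Psi$ lie in $\mathcal D$, because $h^{1/2}\kappa$ and $h^{1/2}t_\alpha$ are Hilbert–Schmidt. By (18),
$$\|\mathcal M^jT\xi\|\le\Lambda^CN^{-1/2}\|\mathcal M^{j+3/2}\xi\|.\tag{27}$$
In particular, $\|\Psi-\Phi\|+\langle\Psi,\mathcal R\Psi\rangle\le\Lambda^CN^{-1/2}$.

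**The kinetic square.** We have $[\mathbf a,T]=\boldsymbol\tau$ and $[\kappa\mathbf a^*,T]=-N^{-1/2}\sum_{\alpha\ge1}\kappa Qu_\alpha\otimes P_\alpha$. So $\boldsymbol\tau\Phi$ cancels:
$$(\mathbf d+\boldsymbol\tau)\Psi=\mathbf d\Phi-T\mathbf d\Phi-\kappa\boldsymbol\tau\Phi+N^{-1/2}\sum_{\alpha\ge1}\kappa Qu_\alpha\otimes P_\alpha\Phi-\boldsymbol\tau T\Phi.$$
After applying $h^{1/2}$, every term but the first has norm at most $\Lambda^CN^{-1/2}$. For the three middle terms, this follows from (18), (26), (27) and $\|h^{1/2}\kappa\|\le C$. For the last term, (19) and $w\le N$ give $\|h^{1/2}t_\alpha\|_2\le\Lambda^CN^{1/2}$, while $\|\mathcal M^{1/2}b_\alpha T\Phi\|\le\Lambda^C/N$. Hence
$$\mathcal S[\Psi]\le\langle\Phi,\mathbb B\Phi\rangle+\Lambda^CN^{-1/2}.\tag{28}$$

**The potential square.** Commuting $a_xa_y$ through $T$ gives
$$\begin{aligned}(a_xa_y+wZ)\Psi={}&(1-T)(a_xa_y+wz_0)\Phi-\sum_{\alpha\ge1}wz_\alpha b_\alpha T\Phi\\&+\sum_{\alpha\ge1}\big(wz_\alpha-t_\alpha-a^*(t_{\alpha,x})a_y-a^*(t_{\alpha,y})a_x\big)b_\alpha\Phi.\end{aligned}$$
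We show that each of the three terms has $[\,\cdot\,]$ norm at most $\Lambda^C$. For the second, use $w\le N$ and $\|b_\alpha T\Phi\|\le\Lambda^C/N$. For the third, use (5), (18) and (26).

For the first term, the definition of $\mathbf d$ gives
$$(a_xa_y+wz_0)\Phi=(wz_0-\kappa)(x,y)\,\Phi+a_xd_y\Phi-\big(a(\kappa_y)+a^*(\kappa_y)\big)a_x\Phi.$$
Apply (18), (4) and (5) to these three summands, respectively. By (26), each has $[\,\cdot\,]$ norm at most $\Lambda^C$, even after multiplication by $\mathcal M^{3/2}$. Then (27) handles the factor $1-T$.

Since $\|V_N\|_1=\|V\|_1/N$, we conclude that
$$\mathcal W[\Psi]\le\Lambda^CN^{-1}+\iint V_N\|Y\Psi\|^2.\tag{29}$$

**The eigenvalues.** Let $\sigma_n\le\Lambda$, and let $\Phi$ range over the span of the first $n+1$ eigenvectors of $\mathbb B$. By (27), the vectors $(1-T)\Phi$ form a space of dimension $n+1$. On this space, Proposition 4, (28) and (29) give
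$$\mathcal H[\Psi]-\mathcal E_N\|\Psi\|^2\le\big(\sigma_n+CN^{-2\rho}(1+\sigma_n)\big)\|\Psi\|^2.$$
The resulting energy is below $N\mu+N$, and below that level the min–max values of $\mathcal H$ are those of $H_N$. Therefore
$$\lambda_n(H_N)\le\mathcal E_N+\sigma_n+CN^{-2\rho}(1+\sigma_n)\qquad\text{if }\sigma_n\le N^{4\rho}.\tag{30}$$

## 7. Proof of the theorem

Since $\sigma_0=0$, (25) and (30) give $\lambda_0(H_N)=\mathcal E_N+O(N^{-2\rho})$. By Lemma 3, $E_{\rm Bog}$ exists and $\mathfrak e(\nu)=E_{\rm Bog}+O(N^{-1/16})$. This proves (1).

Suppose that $\lambda_n(H_N)-\lambda_0(H_N)\le N^\rho$ or $\lambda_n(d\Gamma(E))\le N^\rho$. Then $\sigma_n\le2N^\rho$ for large $N$, by (25) or (16) respectively. Now (25) and (30) give
$$\lambda_n(H_N)-\lambda_0(H_N)=\sigma_n+O(N^{-\rho}),$$
and (16) gives (2). ∎
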